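\documentclass[11pt]{amsart}

\title{Induction, interpretations, and the classification of models of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb,mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\ensuremath{\mathsf{PA}}}
\newcommand{\Eset}{E_{\mathsf{set}}}
\newcommand{\lan}{\mathcal L}
\newcommand{\oiso}{\mathord{\cong}}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dcl}{dcl}

\begin{document}
\begin{abstract}
  Every complete countable theory with infinite models is the theory
  induced on a stably embedded sort of a first-order theory whose
  countable models are classified by countable sets of reals.  In
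  particular, a theory can interpret true arithmetic, with full
  induction, and have a Borel isomorphism relation.  By contrast, we
  show that every theory with an infinite well-ordered model is Borel
  complete, and that every completion of \PA\ is faithfully Borel
  complete.  Finally, we settle a problem of Coskey and Kossak by
  showing that the fixed point sets of automorphisms of a countable
  recursively saturated model of \PA\ form a complete analytic set.
\end{abstract}
\maketitle

\section{Introduction}

A theory in which arithmetic can be carried out is expected to have
unclassifiable models.  Coskey and Kossak \cite{ck} confirmed this for
Peano Arithmetic (\PA) itself, by proving that isomorphism of the
countable models of any completion is as complex as possible.  In this
paper we ask what is responsible for that complexity.  We find that
induction suffices, without addition or multiplication, provided that
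it applies to the whole universe.  On the other hand, no first-order
condition on a proper part of the universe suffices, not even the
condition that this part be a model of true arithmetic.

We begin with the terminology.  All languages are countable, and may
have countably many sorts.  The countably infinite models of a theory
$T$, with a fixed underlying set, form a standard Borel space, and
$\oiso_T$ denotes isomorphism on this space.  For equivalence relations
$E$ and $F$, we write $E\leq_BF$ if some Borel map $f$ satisfies
\[x\mathrel{E}y\iff f(x)\mathrel{F}f(y)\;.\]

\begin{defn}[Friedman--Stanley \cite{fs}]
  A theory $T$ is \emph{Borel complete} if isomorphism of countable
  graphs is Borel reducible to $\oiso_T$.  It is \emph{faithfully Borel
  complete} if there is such a reduction for which the models
  isomorphic to a model in the range form a Borel set.
\end{defn}

The isomorphism relation of any Borel class of countable structures
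reduces to that of graphs, and also to that of linear orders \cite{fs}.
Far below these lies the Borel equivalence relation $\Eset$, which
holds between two sequences of reals when they have the same range.
Both levels occur in \cite{ck}: each completion of \PA\ is Borel
complete, while isomorphism of its recursively saturated models is
bireducible with $\Eset$.

Given a formula $\theta(x)$, let $T_\theta$ be the theory of the set
defined by $\theta$, equipped with all the relations on it which are
definable without parameters.  Tanovi\'c \cite[Questions 1 and 4]{tan}
asked whether every theory that interprets an infinite discrete order
is Borel complete, and whether $T$ must be Borel complete whenever some
$T_\theta$ is.

In the next section, we show that every expansion of an infinite
well-order has a Borel complete theory.  The third section contains our
main result: \emph{every} complete theory with infinite models has the
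form $T_\theta$ for some $T$ with $\oiso_T\leq_B\Eset$.  Thus both
questions have negative answers, and the answers remain negative if the
discrete order is replaced by a model of arithmetic or of set theory.

In the last two sections we return to \PA.  The fourth section
constructs canonical cofinal extensions and uses them to prove faithful
Borel completeness.  The fifth concerns the problem, left open in
\cite[Section 6]{ck}, of describing the submodels of a recursively
saturated model which are fixed point sets of automorphisms.  We show
that no Borel description exists.  The other question raised in
\cite{ck}, on finitely generated models, is not treated here.

\section{Inductive theories}

The Borel completeness of \PA\ is derived in \cite{ck} from Gaifman's
minimal types \cite{gai}, which are obtained by formalizing Ramsey's
theorem in \PA.  In this section we show that the part of Gaifman's
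construction needed for Borel completeness requires no coding.  The
closest earlier work is that of Shelah \cite{sh}.  He proved that every
model of a countable theory of the form $\Th(\omega,<,\ldots)$ has an
elementary end extension, and that a theory with Skolem functions and
an infinite order has continuum many countable models.

Call a complete theory $T$ \emph{inductive} if, in its models, $<$ is a
linear order of the universe with no last element, every nonempty
parametrically definable set has a least element, and every element
other than the least has an immediate predecessor.  The rest of the
language is arbitrary.

Such a theory satisfies the induction schema.  It has definable Skolem
terms, and so a prime model $M_0$ all of whose elements are definable.
Order the $n$-tuples first by their maximum and then lexicographically,
and call this order $\lhd$.  It also has the least element property and
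immediate predecessors, so we may argue by induction along $\lhd$.  In
particular we have \emph{collection}: a definable function is bounded
on each cube $[0,m]^n$.  Thus for each Skolem term $t$ there is a
nondecreasing unary Skolem term $t^*$ with $t(\bar x)\leq t^*(\max\bar
x)$.

Write $a\sim b$ if $a\leq f(b)$ and $b\leq f(a)$ for some unary Skolem
term $f$.  This is an equivalence relation with convex classes, called
\emph{gaps}.  The order type of the set of gaps is an isomorphism
invariant of a model.

\begin{thm}\label{inductive}
  Let $T$ be inductive.  Then there is a type of indiscernibles such
  that, for every linear order $I$, the Skolem hull $M(I)$ of an
  $I$-indexed sequence of this type has gaps of order type $1+I$.  In
  particular, $T$ is Borel complete.
\end{thm}

The following lemma is the usual step in the construction of an
end-extensional type.  We replace the recursion in the usual proof by
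an explicit definition.

\begin{lem}\label{thin}
  Let $X\subseteq M_0$ be unbounded and definable, and let $t(\bar
  z,y)$ be a Skolem term, where $\bar z$ may be empty.  There is an
  unbounded definable $Y\subseteq X$ such that, for every $\bar z$, the
  restriction of $t(\bar z,\cdot)$ to $Y$ is eventually constant or
  tends to infinity.
\end{lem}

\begin{proof}
  For $\bar u=(\bar z,w)$, let $R_{\bar u}=\{y:t(\bar z,y)=w\}$.  Put
  two elements of $X$ in the same \emph{$\bar u$-cell} if they belong
  to the same sets $R_{\bar v}$ for $\bar v\lhd\bar u$.  Of two
  different $\bar u$-cells, the earlier is the one contained in
  $R_{\bar v}$, where $\bar v$ is least such that $R_{\bar v}$
  separates them.

  For every $\bar u$ there is a first unbounded $\bar u$-cell $C_{\bar
  u}$.  This assertion is first-order, since a cell can be named by any
  of its elements, and we prove it by induction.  For the least tuple
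  the only cell is $X$.  For the successor of $\bar u$, the required
  cell is $C_{\bar u}\cap R_{\bar u}$ if this set is unbounded, and
  $C_{\bar u}\setminus R_{\bar u}$ otherwise.  A second induction shows
  that the sets $C_{\bar u}$ decrease.

  Let $y_{\bar u}$ be the least element of $C_{\bar u}$ above $\max\bar
  u$, and let $Y$ be the set of all $y_{\bar u}$.  Then $Y$ is
  unbounded, and each $Y\setminus C_{\bar u}$ is bounded by collection.
  Hence for each $\bar u$, one of $Y\cap R_{\bar u}$ and $Y\setminus
  R_{\bar u}$ is bounded.  So if $t(\bar z,\cdot)$ is not eventually
  constant on $Y$, all of its fibers in $Y$ are bounded, and by
  collection it tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inductive}]
  Apply the lemma to each Skolem term in turn, obtaining unbounded
  definable sets $Y_0\supseteq Y_1\supseteq\cdots$.  Consider the
  conditions
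  \[a_i\in Y_k,\qquad a_i>m,\qquad a_j>f(a_i)\;,\]
  for $k\in\omega$, $m\in M_0$, $i<j<\omega$, and unary Skolem terms
  $f$.  They are finitely satisfiable in $M_0$.  By Ramsey's theorem,
  applied externally, and compactness, some indiscernible sequence
  satisfies them.  We use its type to define $M(I)$.  Note that each
  generator $a_j$ lies above the Skolem hull of the earlier generators.
  Thus the generators lie in distinct gaps, all above the gap
  containing $M_0$.

  Let $c\in M(I)\setminus M_0$.  Write $c=t(\bar a,a_j)$ with as few
  generators as possible, where $\bar a$ lists those below $a_j$.  Let
  $Y$ be the set chosen for $t$, interpreted in $M(I)$.  If $t(\bar
  a,\cdot)$ were eventually constant on $Y$, then its eventual value
  and a point beyond which it is constant would both lie in $\dcl(\bar
  a)$.  This would give $c\in\dcl(\bar a)$, contrary to the choice of
  $t$.

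  So $t(\bar a,\cdot)$ tends to infinity on $Y$.  By collection, there
  is a Skolem term $g$ such that $y\leq g(m)$ whenever $y\in Y$, the
  function $t(\bar z,\cdot)$ tends to infinity on $Y$, and $t(\bar
  z,y)$ and the entries of $\bar z$ are at most $m$.  Then $a_j\leq
  g(\max(\bar a,c))$.  Since $a_j>\dcl(\bar a)$, this means that
  $a_j\leq g(c)$.  Also $c\leq t^*(a_j)$, and so $c\sim a_j$.

  The gaps therefore have order type $1+I$, and $M(I)\cong M(J)$ if and
  only if $I\cong J$.  The elements of $M(I)$ are Skolem terms in the
  generators, and their diagram is read off from $I$ and the fixed
  type.  Hence $I\mapsto M(I)$ is Borel on countable orders.
\end{proof}

When there are Skolem functions, Borel completeness passes from a
definable set to the whole theory.

\begin{prop}\label{skolem}
  If $T$ is complete and has definable Skolem functions, and $\theta$
  defines an infinite set, then $\oiso_{T_\theta}\leq_B\oiso_T$.
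\end{prop}

\begin{proof}
  Embed a countable $N\models T_\theta$ elementarily in the
  $\theta$-part of a model of $T$, and let $H(N)$ be its Skolem hull.
  The diagram of $N$ determines that of $H(N)$ in a Borel way.  Since
  $N$ is definably closed in the induced structure, it is the whole
  $\theta$-part of $H(N)$.  Thus $H$ is a reduction.
\end{proof}

\begin{cor}\label{wo}
  Every complete theory with an infinite model which is well-ordered by
  $<$ is Borel complete.
\end{cor}

\begin{proof}
  The well-order provides Skolem functions.  Its first $\omega$
  elements form a definable set, whose induced theory is inductive.
\end{proof}

The proof of Lemma~\ref{thin} needs an unbounded set.  We do not know
whether every infinite ultraproduct of finite ordered structures has a
Borel complete theory.

\section{Theories that interpret arithmetic}

In this section we show that without Skolem functions,
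Proposition~\ref{skolem} fails as badly as possible.  Laskowski and
Ulrich \cite{lu} showed that every theory with infinite models has a
Borel complete expansion.  Our result goes the other way, at the price
of adding sorts.

A structure is \emph{homogeneous} if, whenever $\bar a$ and $\bar b$
are finite tuples of the same type and $c$ is an element, there is $d$
such that $\bar ac$ and $\bar bd$ have the same type.  Countable
homogeneous structures which realize the same types are isomorphic, by
the usual back-and-forth argument.

\begin{thm}\label{main}
  Let $T$ be a complete one-sorted theory with infinite models.  There
  is a complete many-sorted theory $T^*$, which contains $T$ on a sort
  $S_0$, with the following properties.
  \begin{enumerate}
  \item[(a)] Every countable model of $T$ is the sort $S_0$ of a
    countable model of $T^*$.
  \item[(b)] Every relation on $S_0$ which is definable in a model of
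    $T^*$ is definable in the language of $T$, with parameters from
    $S_0$.  If the first definition uses no parameters, the second
    needs none.
  \item[(c)] Two countable models of $T^*$ are isomorphic if they
    realize the same types and are either both homogeneous or both not
    homogeneous.
  \end{enumerate}
  In particular, $\oiso_{T^*}\leq_B\Eset$.
\end{thm}

The idea is to add elements $q$, each of which carries a color in
$2^\omega$ and a back-and-forth problem $(\bar a,c,\bar b)$.  Given a
second element $q'$, a binary function returns an approximate solution,
which improves as the color of $q'$ approaches that of $q$.  If some
problem has no solution, then every element which carries it has a
color of its own, and these elements can be used to name everything
else.  The function is otherwise generic, in the manner of Winkler's
generic expansions \cite{win}, and this prevents it from inducing new
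structure.  The new elements give rise to new problems, so the
construction has to be iterated.

We first describe one step.  Let $U$ be a complete one-sorted
$\lan$-theory with infinite models, and call its sort $S$.  For each
$k\geq1$, list the $\lan$-formulas in $k+1$ variables as
$\varphi_{k,0},\varphi_{k,1},\ldots$, and let
\[\epsilon_{k,j}(\bar x,u,\bar y,v)=\bigwedge_{i<j}
  \bigl(\varphi_{k,i}(\bar x,u)\leftrightarrow\varphi_{k,i}(\bar y,v)\bigr)\;.\]
Say that $d$ is a \emph{$j$-answer} to $(\bar a,c,\bar b)\in S^{2k+1}$
if
\[\bigwedge_{i\leq j}\bigl(\exists v\,\epsilon_{k,i}(\bar a,c,\bar b,v)
  \rightarrow\epsilon_{k,i}(\bar a,c,\bar b,d)\bigr)\;.\]
For fixed $k$ and $j$ this is an $\lan$-formula, and two facts are
immediate.
\begin{enumerate}
\item[(1)] Every tuple in $S^{2k+1}$ has a $j$-answer, and a $j$-answer
  is an $i$-answer for all $i\leq j$.
\item[(2)] If $\bar a$ and $\bar b$ have the same type, and $d$ is a
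  $j$-answer to $(\bar a,c,\bar b)$ for every $j$, then $\bar ac$ and
  $\bar bd$ have the same type.
\end{enumerate}

The language $\lan^+$ adds a sort $Q$, unary predicates $P_j$ on $Q$
for $j\in\omega$, functions $\rho_l\colon Q\to S$ for $l\in\omega$, and
functions $G_k\colon Q^2\to S$ for $k\geq1$.  The \emph{color} of $q$
is the sequence of truth values of the $P_j(q)$.  Let
$\Delta(q,q')\leq\omega$ be the length of the longest common initial
segment of the colors of $q$ and $q'$, and put
$\bar\rho_k(q)=(\rho_1(q),\ldots,\rho_{2k+1}(q))$.  The theory $U^+$
has the following first-order axiom schemas.
\begin{enumerate}
\item[(A1)] $S$ is a model of $U$, and $G_k(q,q)=\rho_0(q)$.
\item[(A2)] If $q\neq q'$ and $\Delta(q,q')\geq j$, then $G_k(q,q')$ is
  a $j$-answer to $\bar\rho_k(q)$.
\item[(A3)] Let $n\geq0$, $m\geq1$, and $\sigma\in2^m$.  Suppose that
  $q_1,\ldots,q_n$ are distinct, and that the color of $q_i$ first
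  differs from $\sigma$ at the place $j_i<m$.  Let
  $s_0,\ldots,s_{2m+1}\in S$.  For $1\leq k\leq m$ and $1\leq i\leq n$,
  let $d_{k,i}$ be a $j_i$-answer to $(s_1,\ldots,s_{2k+1})$, and let
  $d'_{k,i}$ be a $j_i$-answer to $\bar\rho_k(q_i)$.  Then there is
  $q$, with color extending $\sigma$, such that for all these indices
  \[\rho_l(q)=s_l,\qquad G_k(q,q_i)=d_{k,i},\qquad G_k(q_i,q)=d'_{k,i}\;.\]
\end{enumerate}

\begin{lem}\label{exist}
  Every countable model of $U$ is the sort $S$ of a countable model of
  $U^+$.
\end{lem}

\begin{proof}
  We build $Q$ as an increasing union of finite sets.  At each stage
  the elements have distinct colors, all the functions are defined, and
  (A1) and (A2) hold.  To meet an instance of (A3), add an element $q$
  whose color extends $\sigma$ and has not yet been used.  Assign the
  prescribed values, which respect (A2) because $\Delta(q,q_i)=j_i$.
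  Choose the remaining values $\rho_l(q)$ arbitrarily, and define
  $G_k(q,q)$ by (A1).  Since $\Delta(q,q')$ is finite for every earlier
  $q'$, fact (1) allows us to choose the remaining values $G_k(q,q')$
  and $G_k(q',q)$ in accordance with (A2).  Only countably many
  instances of (A3) arise, so we can meet them all in $\omega$ stages.
\end{proof}

For a finite tuple $\bar q$ of distinct elements of $Q$, let $v(\bar
q)$ be the countable sequence of all values $\rho_l(q_i)$ and
$G_k(q_i,q_j)$, listed in a fixed order.

\begin{lem}\label{qe}
  Let $N$ and $N'$ be models of $U^+$.  Let $\bar q$ and $\bar r$ be
  finite tuples of distinct elements of $Q^N$ and $Q^{N'}$, and let
  $\bar a$ and $\bar b$ be finite tuples from $S^N$ and $S^{N'}$.
  Suppose that corresponding entries of $\bar q$ and $\bar r$ have the
  same color, and that $v(\bar q)\bar a$ and $v(\bar r)\bar b$ have the
  same $\lan$-type.  Then $\bar q\bar a$ and $\bar r\bar b$ have the
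  same $\lan^+$-type.
\end{lem}

\begin{proof}
  We may assume that both models are $\aleph_1$-saturated.  Tuples as
  in the statement satisfy the same atomic formulas, so it suffices to
  show that they form a back-and-forth system.  A new element of $S^N$
  can be matched by saturation.

  Let $q\in Q^N$ be new.  By saturation, we can extend the
  $\lan$-elementary map $v(\bar q)\bar a\mapsto v(\bar r)\bar b$ to all
  the elements $\rho_l(q)$, $G_k(q,q_i)$, and $G_k(q_i,q)$.  Call their
  images $s_l$, $d_{k,i}$, and $d'_{k,i}$.  We need an element $r$,
  outside $\bar r$ and with the same color as $q$, such that for all
  indices
  \[\rho_l(r)=s_l,\qquad G_k(r,r_i)=d_{k,i},\qquad G_k(r_i,r)=d'_{k,i}\;.\]
  By saturation again, it suffices to satisfy finitely many of these
  conditions.

  Choose $h$ greater than the indices of all the symbols $P_j$,
  $\rho_l$, $G_k$ which occur in them, and greater than all the finite
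  values $\Delta(q,q_i)$.  Let $\sigma\in2^{h+1}$ agree with the color
  of $q$ below $h$ and disagree with it at $h$.  Then the color of
  $r_i$ first differs from $\sigma$ at
  \[j_i=\min(h,\Delta(q,q_i))\;.\]
  By (A2) in $N$, the elements $G_k(q,q_i)$ and $G_k(q_i,q)$ are
  $j_i$-answers to $\bar\rho_k(q)$ and $\bar\rho_k(q_i)$ respectively.
  These are $\lan$-statements, so they hold of the images.  Now (A3) in
  $N'$, with $m=h+1$, provides the required element.  It differs from
  each $r_i$ because its color extends $\sigma$.
\end{proof}

Taking empty tuples, we see that $U^+$ is complete.  By compactness,
the lemma also has the following consequence.
\begin{enumerate}
\item[(3)] A relation on $S$ which is $\lan^+$-definable from $\bar
  q\bar a$ is $\lan$-definable from $v(\bar q)\bar a$.  In particular,
  the $\lan$-type of a tuple from $S$ determines its $\lan^+$-type.
\end{enumerate}

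To iterate the construction, we regard $U^+$ as a one-sorted theory on
the disjoint union of $S$ and $Q$, with predicates for the two parts
and with functions replaced by their graphs.  Let $T_0=T$ and
$T_{n+1}=T_n^+$.  Let $T^*$ be the union of these theories, written
with sorts $S_0,Q_1,Q_2,\ldots$.  Thus a model $M$ of $T^*$ is an
increasing union of models
\[M_n=S_0\cup Q_1\cup\cdots\cup Q_n\]
of the theories $T_n$.  Every formula of $T^*$ belongs to some finite
stage, so $T^*$ is complete.  By (3), the type of a tuple in the
structure $M_n$ determines its type in $M$.

Call an element of $M$ \emph{solitary} if no other element of $M$ has
the same type.

\begin{lem}\label{dichotomy}
  Every model of $T^*$ is homogeneous or is the definable closure of
  its solitary elements.
\end{lem}

\begin{proof}
  Suppose that $\bar a$ and $\bar b$ are $k$-tuples of the same type in
  $M$, and that there is no $d$ for which $\bar ac$ and $\bar bd$ have
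  the same type.  Necessarily $k\geq1$.  Given $e\in M$, choose $n$ so
  that $M_n$ contains $\bar a$, $\bar b$, $c$, and $e$.  By (A3), there
  is $q\in Q_{n+1}$ with
  \[\rho_0(q)=e\qquad\text{and}\qquad\bar\rho_k(q)=(\bar a,c,\bar b)\;.\]
  Since $e$ is definable from $q$, it suffices to show that $q$ is
  solitary.

  Otherwise, some $q'\neq q$ in $Q_{n+1}$ has the same color as $q$.
  By (A2), the element $d=G_k(q,q')$ is a $j$-answer to $(\bar a,c,\bar
  b)$ for every $j$.  By (2), $\bar ac$ and $\bar bd$ have the same
  type in $M_n$, and hence in $M$.  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Part (a) follows by repeated use of Lemma~\ref{exist}, and part (b)
  by repeated use of (3).

  For (c), it remains to treat models $M$ and $N$ which realize the
  same types and are not homogeneous.  A type $p$ is the type of a
  solitary element exactly when it is realized and no realized $2$-type
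  contains $p(x)\cup p(y)\cup\{x\neq y\}$.  Hence there is a unique
  type-preserving bijection $\pi$ between the solitary elements of $M$
  and those of $N$.  If $\bar a$ is a tuple of solitary elements of
  $M$, then its type is realized in $N$, and the only possible
  realization is $\pi(\bar a)$.  So $\pi$ is elementary.  By
  Lemma~\ref{dichotomy}, it extends to an isomorphism of $M$ onto $N$.

  Finally, code types by nonempty subsets of $\omega$.  Send a
  countable model to a list of the types of its finite tuples, adding
  the empty set to the list if the model is homogeneous.  Homogeneity
  is a Borel condition, so this is a Borel reduction to $\Eset$.
\end{proof}

\begin{cor}
  For every completion $T$ of \PA, there is a complete one-sorted
  theory $T'$ which defines a model of $T$ satisfying induction for all
  formulas of $T'$, and such that $\oiso_{T'}$ is Borel bireducible
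  with $\Eset$.
\end{cor}

\begin{proof}
  Let $T'$ be the theory of a model of $T^*$ whose sorts have been
  replaced by predicates.  A model of $T'$ consists of a model of $T^*$
  and a set of further elements with no structure.  The size of this
  set is the only new invariant, so $\oiso_{T'}\leq_B\Eset$.  Induction
  follows from Theorem~\ref{main}(b).  For the reverse reduction,
  Marker \cite{mar} showed that $\Eset$ reduces to the isomorphism
  relation of every countable theory with uncountably many types.
\end{proof}

So the class of \emph{all} countable models of $T'$ has exactly the
complexity found in \cite{ck} for the recursively saturated models of
$T$.

\section{Canonical cofinal extensions}

Theorem~\ref{inductive} cannot be improved to faithful Borel
completeness.  Indeed, Gao \cite{gao} showed that linear orders are not
faithfully Borel complete, and so neither is $\Th(\omega,<)$.  (For the
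recently settled case of Boolean algebras, see \cite{ghm}.)  In this
section we show that arithmetic does give the stronger conclusion.  The
method is that of Abramson and Harrington \cite{ah}, which Schmerl
\cite{sch02} used to construct models of \PA\ with prescribed
automorphism groups.  We prove a version for cofinal extensions which
preserve the standard system, as this is needed in the next section.

By a \emph{configuration} we mean a linear order with two symmetric
irreflexive binary relations.  For finite configurations, write
$H'\to(H)_n$ if, whenever the subsets of $H'$ of size at most $n$ are
colored with $n$ colors, there is a copy of $H$ in which the color of
such a subset depends only on its isomorphism type.  The theorem of
Ne\v set\v ril--R\"odl \cite{nr} and Abramson--Harrington \cite{ah}
says that for all $H$ and $n$ there is such an $H'$.

\begin{thm}\label{cofinal}
  Let $K$ be a countable nonstandard model of \PA.  One can assign to
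  each countable configuration $A$, in a Borel way, a cofinal
  elementary extension $K(A)$ generated by $K\cup A$, so that the
  following hold.
  \begin{enumerate}
  \item[(a)] $K(A)$ has the same standard system as $K$, and $A$ is
    disjoint from $K$.
  \item[(b)] For each $b\in K(A)$, there is a unique finite $F\subseteq
    A$ such that $b$ and $F$ generate the same submodel over $K$.
  \item[(c)] Restriction to $A$ is a bijection from the isomorphisms
    $K(A)\to K(B)$ fixing $K$ pointwise onto the isomorphisms $A\to B$.
  \end{enumerate}
\end{thm}

\begin{proof}
  For each standard $n$ there are finite configurations
  $H_0,\ldots,H_n$ such that $H_0$ embeds every configuration of size
  at most $n$, and $H_{j+1}\to(H_j)_n$ for $j<n$.  By overspill, $K$
  contains such a sequence with a nonstandard $c$ in place of $n$.
  There are only countably many colorings, coded in $K$ and with colors
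  below $c$, of the subsets of $H_c$ of a standard size.  Treating them
  in turn, we obtain coded sets
  \[H_c=X_0\supseteq X_1\supseteq\cdots\]
  such that $X_k$ is a copy of $H_{c-k}$ in the sense of $K$, and each
  of these colorings depends only on isomorphism type within some
  $X_k$.  Every $X_k$ embeds all standard finite configurations.

  We identify a finite subset of a configuration with its increasing
  enumeration.  For a standard finite configuration $F$, let $p_F$
  consist of the formulas over $K$ which hold of all copies of $F$ in
  $X_k$ for large $k$.  These are complete types, and they are
  compatible with passing to subconfigurations.  Let $K(A)$ be
  generated over $K$ by a copy of $A$ in which each finite $F\subseteq
  A$ realizes $p_F$.  This construction is Borel, and an embedding of
  configurations induces an elementary embedding over $K$.  In $K(A)$,
  the set $A$ is a subconfiguration of each $X_k$.

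  The generators are bounded by an element of $K$, so the extension is
  cofinal.  If $t$ is a Skolem term over $K$ and $t(F)<c$, then
  $\min(t,c-1)$ is one of our colorings, and so $t(F)\in K$.  Thus no
  elements are added below $c$, and the standard system is unchanged.
  Next, given $a\in A$, we can enlarge $A$ by a new point adjacent to
  $a$ in the order and with the same relations to all other points.  It
  has the same type as $a$ over $K(A\setminus\{a\})$, and so
  \begin{equation}\tag{$*$}
    a\notin K(A\setminus\{a\})\;.
  \end{equation}
  This proves (a), and also the uniqueness in (b).

  For the existence in (b), write $b=t(F)$ with $F$ minimal.  We claim
  that $t$ is one-to-one on the copies of $F$ in some $X_k$.  It then
  follows that $F$ is definable from $b$ over $K$.

  Suppose that the claim fails.  There are only finitely many ways to
  place two copies of $F$ in a configuration which is their union.  So
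  there is a configuration $D=F\cup F'$, with $F'\cong F$ and $F'\neq
  F$, such that $t(F)=t(F')$ in $K(D)$.  Choose $a\in F\setminus F'$.
  Add to $D$ a point $a'$, adjacent to $a$ and with the same relations
  as $a$ to $D\setminus\{a\}$.  Then
  \[t((F\setminus\{a\})\cup\{a'\})=t(F')=t(F)\;.\]
  This holds for each of the finitely many choices of the order and the
  relations between $a$ and $a'$.  Hence for large $k$, the term $t$
  takes the same value on any two copies of $F$ in $X_k$ which differ
  only at the place of $a$.  So $b$ is definable from $F\setminus\{a\}$
  over $K$, contrary to minimality.  This proves (b).

  For (c), let $p$ be the type attached to the one-point configuration.
  Since the order and the relations on $A$ are those of $H_c$, it
  suffices to show that every $b\in K(A)$ realizing $p$ belongs to $A$.
  By (b), a realization of $p$ generates a proper extension of $K$ with
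  no strictly intermediate elementary submodel.  By $(*)$, the set $F$
  attached to $b$ is therefore a singleton $\{a\}$.  So $b$ is
  definable from $a$ over $K$, and has the same type as $a$ over $K$.
  Ehrenfeucht's Lemma (see \cite[Section 1.7]{ks}) says that in this
  situation $b=a$.
\end{proof}

\begin{cor}
  Every completion $T$ of \PA\ is faithfully Borel complete.
\end{cor}

\begin{proof}
  Let $K\models T$ be generated by an element $e$ of minimal type.
  Distinct realizations of a minimal type lie in distinct gaps
  \cite[Chapter 3]{ks}.  As $e$ lies in the last gap of $K(A)$, it is
  the greatest realization of its type there.  Thus every isomorphism
  $K(A)\to K(B)$ fixes $K$ pointwise.

  Given a graph $\Gamma$ on $\omega$, partition $(\mathbb Q,<)$ into
  dense sets indexed by its vertices.  Form a configuration $A_\Gamma$
  by letting the first relation join distinct points of the same piece,
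  and the second join points whose pieces are adjacent in $\Gamma$.  By
  back-and-forth and Theorem~\ref{cofinal}(c), the map $\Gamma\mapsto
  K(A_\Gamma)$ is a Borel reduction.

  The copies of the configurations $A_\Gamma$ are the countable models
  of a first-order theory.  A countable model of $T$ is isomorphic to
  some $K(A_\Gamma)$ exactly when it contains an element of the type of
  $e$ with the following property.  Over the copy of $K$ which this
  element generates, the realizations of $p$ generate the model, they
  form a copy of some $A_\Gamma$ inside $H_c$, and each finite set $F$
  of them realizes $p_F$.  This is a Borel condition.
\end{proof}

\section{Fixed point sets}

Let $M$ be a countable recursively saturated model of \PA.  For
$f\in\aut(M)$, the set $\fix(f)$ of points fixed by $f$ is an
elementary submodel.  Its possible isomorphism types are known.  If $M$
is not arithmetically saturated, then $\fix(f)\cong M$ by a theorem of
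Kaye, Kossak, and Kotlarski \cite{kkk}.  If it is, then Enayat
\cite{ena} showed that every elementary submodel is isomorphic to a
fixed point set; see also \cite{sch22}.  Moreover, a proper elementary
cut is a fixed point set if and only if it is strong \cite{kkk}, which
is a first-order property of the pair.  We now show that nothing of
this kind is true for general submodels.

\begin{thm}\label{fixed}
  For every countable recursively saturated $M\models\PA$, the set
  $\{\fix(f):f\in\aut(M)\}$ is a complete analytic subset of $\mathcal
  P(M)$.  In fact, there is a Borel map $L\mapsto K_L$, from linear
  orders on $\omega$ to proper cofinal elementary submodels of $M$
  isomorphic to $M$, such that:
  \begin{enumerate}
  \item[(a)] if $L$ is a well-order, then only the identity fixes $K_L$
    pointwise;
  \item[(b)] otherwise, $K_L=\fix(f)$ for some $f\in\aut(M)$.
  \end{enumerate}
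\end{thm}

\begin{proof}
  Let $\omega^L$ be the set of finitely supported functions
  $L\to\omega$, compared at the greatest point where they differ.  Let
  \[A_L=\cdots+\omega^L+\omega^L+\omega^L\;,\]
  regarded as a configuration with empty relations.  Apply
  Theorem~\ref{cofinal} with $K=M$.  A cofinal elementary extension of
  a recursively saturated model of \PA\ is recursively saturated
  \cite{ss}, and countable recursively saturated models with the same
  theory and standard system are isomorphic \cite[Section 1.8]{ks}.
  Hence $M(A_L)\cong M$.  Both models are homogeneous, so the
  back-and-forth construction which always takes the first suitable
  element gives an isomorphism depending on $L$ in a Borel way.  Let
  $K_L$ be the image under this isomorphism of the base model
  $M\subseteq M(A_L)$.

  Suppose that $L$ is a well-order of type $\alpha$.  If $x$ lies in
  the $n$th summand from the right, then $\{y\in A_L:y\geq x\}$ is a
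  well-order of type $\omega^\alpha\cdot n$.  So an automorphism of
  $A_L$ preserves each summand, and is the identity.  By
  Theorem~\ref{cofinal}(c), this proves (a).

  Otherwise $L=\alpha+L'$, where $\alpha$ is an ordinal and $L'$ is
  nonempty with no least element.  Then $\omega^{L'}$ is a countable
  dense order with a first element and no last element.  Consequently
  $A_L$ is a sum of copies of $\omega^\alpha$ indexed by $\mathbb Q$,
  and so it has an automorphism with no fixed point.  Let $f$ be the
  induced automorphism of $M(A_L)$.  If $f(b)=b$, then $f$ preserves
  the finite set $F$ given by Theorem~\ref{cofinal}(b).  As $F$ is
  linearly ordered, it is fixed pointwise, and so it is empty.  Thus
  $\fix(f)$ is exactly the base model, which proves (b).

  The set of fixed point sets is the image of $\aut(M)$ under a Borel
  map, so it is analytic.  We have given a Borel reduction to it from
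  the complete analytic set of linear orders which are not well-orders.
  By a theorem of Kechris \cite{kec}, completeness under Borel
  reductions implies completeness under continuous ones.
\end{proof}

\begin{cor}
  No sentence of $\lan_{\omega_1,\omega}$ in the language of pairs
  holds of $(M,K)$ exactly when $K$ is the fixed point set of an
  automorphism of $M$.  The same is true of the property that $K$ is
  the set of common fixed points of some group of automorphisms.
\end{cor}

\begin{proof}
  Such a sentence would define a Borel subset of $\mathcal P(M)$, whose
  preimage under $L\mapsto K_L$ would be the set of linear orders which
  are not well-orders.
\end{proof}

\end{document}
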